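# Prime patterns in discretely ordered factorial subrings of $\mathbb Q[x_1,\dots,x_r]$: a classification

Claude

*Autonomous unpublished manuscript*

**Abstract.** Glivická, Sgallová and Šaroch constructed discretely ordered principal ideal domains $R_\tau\subset\mathbb Q[x]$ in which prescribed prime constellations occur cofinally and all other nonconstant primes are isolated. We replace their existence theorem by a classification, valid in any number of variables. Among the factorial rings $R_\tau$ with finitely many primes in each nontrivial coset of $\mathbb Z$, we determine exactly how often each pattern can occur in each degree. Besides admissibility there is just one obstruction, which comes from cyclotomic reciprocity. For example, all nonconstant primes can come in pairs at distance $2$, but not in pairs at any other fixed distance. We also prescribe the positions of patterns, and obtain principal ideal domains satisfying Schinzel's Hypothesis H in every interval of infinite length.

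## 1. Introduction

Fix $r\ge1$ and put $\mathbf x=(x_1,\dots,x_r)$. Let $\widehat{\mathbb Z}=\prod_p\mathbb Z_p$ and $\mathbb A=\mathbb Q\otimes\widehat{\mathbb Z}$. For $\tau=(\tau_p)_p\in\widehat{\mathbb Z}^r$, with $\tau_p\in\mathbb Z_p^r$, define
$$R_\tau=\{f\in\mathbb Q[\mathbf x]: f(\tau)\in\widehat{\mathbb Z}\}.$$
Order the monomials by total degree and then lexicographically, with $x_1$ the least variable. A polynomial is *positive* if its leading coefficient is positive. Since $R_\tau\cap\mathbb Q=\mathbb Z$, the ring $R_\tau$ is discretely ordered. For $r=1$ it is a Bézout domain [GS], so it is a PID whenever it is a UFD.

A finite set $D\subset\mathbb Z$ is *admissible* if it misses a residue class modulo every prime. Equivalently, $u+D\subset\widehat{\mathbb Z}^\times$ for some $u\in\widehat{\mathbb Z}$.

### Previous results

The rings with $r=1$ were introduced by Glivický and Šaroch [GS]. To my knowledge, the strongest result on their prime patterns is the following.

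> **Theorem** (Glivická–Sgallová–Šaroch [GSS, Theorem 4.3]). Let $r=1$. For any family of finite admissible sets there is a PID $R_\tau$ in which each set of the family has cofinally many translates consisting of primes, and every positive nonconstant prime outside these translates is the only prime in its coset of $\mathbb Z$.

Their construction always produces isolated primes, and it does not prescribe the number or the position of the constellations. Their appendix proposes the case $r=2$ as a possibly much harder problem.

There are three related lines of work.

- Peruginelli [P] described the PIDs between $\mathbb Z[x]$ and $\mathbb Q[x]$ whose residue fields of positive characteristic are finite.
- Schinzel's hypothesis and a Goldbach theorem hold in polynomial rings such as $\mathbb Z[\mathbf x]$, by Bodin, Dèbes and Najib [BDN]; see also [BDKN, BDK]. These results do not transfer to $R_\tau$, where an irreducible element of $\mathbb Z[\mathbf x]$ need not stay prime.
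- Macintyre and Marker [MM] and Smith [S] controlled primes in much larger discretely ordered rings, built by repeatedly adjoining elements.

### New results

A *galaxy* of $R_\tau$ is a coset $h+\mathbb Z$ with $h\in R_\tau$ positive and nonconstant. Its *degree* is the total degree of $h$. Its *pattern* is the class $[D]$, up to translation, of
$$D=\{d\in\mathbb Z: h+d\text{ is prime in }R_\tau\}.$$
The empty pattern is allowed.

Call $R_\tau$ *tame* if it is a UFD and every galaxy contains finitely many primes. The PIDs constructed in [GSS] are tame. The *census* of a tame ring is the function that assigns to $n\ge1$ and a finite pattern $[D]$ the number of galaxies of degree $n$ and pattern $[D]$.

Let $H$ be an open subgroup of $\widehat{\mathbb Z}^\times$. Call $D$ *$H$-admissible* if there is $u\in\widehat{\mathbb Z}$ with
$$u+D\subset\widehat{\mathbb Z}^\times\qquad\text{and}\qquad (u+D)\cap H\neq\varnothing .$$

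**Theorem A (classification).** *Let $r\ge1$. A function $m(n,[D])$ with values in $\{0,1,2,\dots,\infty\}$ is the census of a tame ring $R_\tau$ if and only if:*

- **(Adm)** *$m(n,[D])=0$ whenever $D$ is not admissible;*
- **(Rec)** *for every $n\geq1$ and every open subgroup $H\le\widehat{\mathbb Z}^\times$ of index $n$,*
$$\sum_{[D]\ H\text{-admissible}}m(n,[D])=\infty .$$

*In that case $m$ is the census of $2^{\aleph_0}$ pairwise non-isomorphic tame rings.*

The theorem of [GSS] follows by taking $m=\infty$ on the given patterns and on $[\{0\}]$, and $m=0$ otherwise, because $\{0\}$ is $H$-admissible for every $H$.

Call $[D]$ *abundant* if $m(n,[D])=\infty$ for all $n$.

**Theorem B (Hypothesis H in short intervals).** *The rings $R=R_\tau$ in Theorem A can be chosen with the following additional property. Let $a<b$ in $R$ with $b-a\notin\mathbb Z$. Let $\mathcal F$ be a finite set of irreducible elements of $R[T]$, of positive degree in $T$, such that:*

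1. *$F(t)>0$ for all $F\in\mathcal F$ and all $t\in R$ with $a<t<b$;*
2. *no prime number divides $\prod_{F\in\mathcal F}F(t)$ for all $t\in R$;*
3. *for each $F\in\mathcal F$, the pattern of $\{d\in\mathbb Z:F+d\in\mathcal F\}$ is abundant.*

*Then there is $t\in R$ with $a<t<b$ such that all $F(t)$, $F\in\mathcal F$, are prime.*

Patterns can also be prescribed galaxy by galaxy. Let $X$ be the set of positive polynomials in $\mathbb Q[\mathbf x]$ with zero constant term. We have $\mathbb A=\mathbb Q+\widehat{\mathbb Z}$ and $\mathbb Q\cap\widehat{\mathbb Z}=\mathbb Z$. So for every $\tau$, the map $\xi\mapsto(\xi+\mathbb Q)\cap R_\tau$ is a bijection from $X$ to the set of galaxies.

**Theorem C (prescribed positions).** *Assign a finite admissible pattern $\kappa(\xi)$ to each $\xi\in X$. Suppose that for each $\xi$, the pattern $\kappa(c\xi)$ is $[\{0\}]$ or $[\{0,2\}]$ for all sufficiently small rational $c>0$. Then there is a UFD $R_\tau$ in which the galaxy of every $\xi$ has pattern $\kappa(\xi)$.*

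In particular, the set of galaxies containing twin primes can be any subset of $X$.

**Corollary D.** *Let $\mathcal D$ be a set of nonempty finite admissible patterns. The following are equivalent.*

- (a) *$\mathcal D$ is the set of nonempty patterns of some UFD $R_\tau$.*
- (b) *For every $N\ge1$, some pattern in $\mathcal D$ has a representative that contains $1$ and consists of integers coprime to $N$.*

*If $\mathcal D$ is finite, these hold if and only if $\mathcal D$ contains $[\{0\}]$ or $[\{0,2\}]$.*

**Corollary E.** *Each of the following holds in some PID $R_\tau\subset\mathbb Q[x]$, and in some UFD $R_\tau$ for every $r$.*

- (a) *Every galaxy contains exactly one prime, and every positive nonconstant even element is a sum of two positive primes.*
- (b) *Every galaxy contains exactly two primes, which differ by $2$, and every positive nonconstant even element is a sum of two positive primes.*
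- (c) *The conclusion of Theorem B holds without assumption 3. In particular, Hypothesis H holds for polynomials with coefficients in $R_\tau$.*

The idea of making an element prime by giving it a unit image in $\widehat{\mathbb Z}$ goes back to [MM, S] and is used in [GSS]. Dividing a polynomial by a fresh auxiliary prime is the device of [GSS, Theorem 3.1]. Lemma 3 below is a variant of the Hilbert–Schinzel specialization argument of [BDKN]. The main new step consists of Lemmas 2 and 4, which determine exactly the patterns that can be placed around a multiple of a given irreducible polynomial.

## 2. Preliminaries

The letters $p,q,\ell$ denote prime numbers. Unless another ring is named, "irreducible" means irreducible over $\mathbb Q$, and hence nonconstant.

An integer $k\geq1$ divides $f$ in $R_\tau$ exactly when $f(\tau)\in k\widehat{\mathbb Z}$. Thus $R_\tau/kR_\tau=\mathbb Z/k\mathbb Z$. The units of $R_\tau$ are $\pm1$. The following lemma extends part of [GSS, Proposition 1.1] to all $r$.

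**Lemma 1.** *The ring $R_\tau$ is a UFD if and only if every irreducible $f\in\mathbb Q[\mathbf x]$ has a rational multiple $g>0$ with $g(\tau)\in\widehat{\mathbb Z}^\times$. This multiple is then unique, and these multiples are exactly the positive nonconstant primes of $R_\tau$.*

*Proof.* Suppose $R_\tau$ is a UFD. Scale $f$ to a positive element of $\mathbb Z[\mathbf x]$. It has finitely many divisors in $R_\tau$, and dividing by the largest integer among them gives $g$. Uniqueness follows from $\mathbb Q_{>0}\cap\widehat{\mathbb Z}^\times=\{1\}$.

Conversely, suppose the multiples exist. Each such $g$ is prime, because $gR_\tau=g\mathbb Q[\mathbf x]\cap R_\tau$. Prime numbers are also prime in $R_\tau$. Every nonzero element of $R_\tau$ has the form $cg_1\cdots g_k$ with $c\in\mathbb Q$ and the $g_i$ among these multiples. Evaluation at $\tau$ gives $c\in\mathbb Q\cap\widehat{\mathbb Z}=\mathbb Z$. Hence $R_\tau$ is a UFD with the stated primes. ∎

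Let $\chi:\operatorname{Gal}(\overline{\mathbb Q}/\mathbb Q)\to\widehat{\mathbb Z}^\times$ be the cyclotomic character, which is surjective. For a number field $K$ put
$$H_K=\chi\big(\operatorname{Gal}(\overline{\mathbb Q}/K)\big).$$
This is an open subgroup whose index divides $[K:\mathbb Q]$. Its image in $(\mathbb Z/M\mathbb Z)^\times$ is $\operatorname{Gal}(K(\zeta_M)/K)$. The Frobenius of a prime ideal $\mathfrak q\nmid M$ corresponds to $N\mathfrak q\bmod M$.

We use three classical results.

**(F1) Hilbert irreducibility** [L, Chapter 9]. Let $P\in\mathbb Q[\mathbf x,T]\setminus\mathbb Q[T]$ be irreducible. For some $\delta>0$, the polynomial $P(\mathbf x,j)$ is irreducible for all but $O(B^{1-\delta})$ integers $1\le j\le B$. In particular, the reciprocals of the exceptional positive integers have a finite sum.

**(F2) Chebotarev's theorem** [N, VII.13], applied to $K(\zeta_M)/K$. Let $v\in H_K$ and $M\geq1$. The prime numbers $q\equiv v\pmod M$ that are norms of prime ideals of $K$ satisfy $\sum1/q=\infty$. (Prime ideals of residue degree greater than one have density zero.)

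**(F3) A consequence of the Lang–Weil estimate** [LW]. Suppose $\phi\in K[\mathbf x]$ is absolutely irreducible and does not divide $\psi\in K[\mathbf x]$. For all but finitely many $\mathfrak q$ there is $z\in(\mathcal O_K/\mathfrak q)^r$ with $\phi(z)=0$ and $\psi(z)\ne0$. For $r=1$ this is immediate, since $\phi$ is linear.

## 3. The reciprocity obstruction

Let $f\in\mathbb Q[\mathbf x]$ be positive and irreducible. Choose an absolutely irreducible factor $\phi$ of $f$ with leading coefficient $1$, and let $K$ be the field generated by its coefficients. The $[K:\mathbb Q]$ conjugates of $\phi$ are pairwise non-proportional divisors of $f$, and their product has rational coefficients. Therefore
$$f=c\,N_{K/\mathbb Q}(\phi),\qquad c\in\mathbb Q_{>0}. \tag{1}$$
Put $H_f=H_K$. This group is independent of the choice of $\phi$ and is unchanged by scaling $f$. By (1), its index divides $\deg f$.

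The next lemma is a form of Artin reciprocity for cyclotomic extensions. We give a direct proof.

**Lemma 2.** *If $\sigma\in\widehat{\mathbb Z}^r$ and $w=f(\sigma)\in\widehat{\mathbb Z}^\times$, then $w\in H_f$.*

*Proof.* The element $y=\phi(\sigma)\in K\otimes\mathbb A$ has invertible norm $w/c$, so it is a finite idele of $K$.

Fix $M\ge1$. By weak approximation, choose $\beta\in K^\times$, positive at every real place, with $y/\beta\in1+M\mathcal O_{K_\mathfrak p}$ at every $\mathfrak p\mid M$. The fractional ideal $\mathfrak a$ of $y/\beta$ is coprime to $M$, and
$$N_{K/\mathbb Q}(y/\beta)=N\mathfrak a\cdot v,\qquad v\in\widehat{\mathbb Z}^\times,\qquad v\equiv(N\mathfrak a)^{-1}\pmod M .$$
Thus $w=\big(c\,N_{K/\mathbb Q}(\beta)\,N\mathfrak a\big)v$. The factor in parentheses is a positive rational number lying in $\widehat{\mathbb Z}^\times$, so it equals $1$. Hence $w\equiv(N\mathfrak a)^{-1}\pmod M$.

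By the description of Frobenius elements, this class lies in the image of $H_K$ modulo $M$. Since $M$ is arbitrary and $H_K$ is closed, $w\in H_K$. ∎

For example, in every UFD $R_\tau$ the positive prime $g$ proportional to the cyclotomic polynomial $\Phi_{15}(x_1)$ satisfies $g\equiv1\pmod{15}$. So $3\mid g-4$ and $5\mid g+4$, and no prime lies at distance $4$ from $g$.

**Proof of necessity in Theorem A.** If $h+\mathbb Z$ is a galaxy and $h+D$ consists of primes, then $h(\tau)+D\subset\widehat{\mathbb Z}^\times$ by Lemma 1. This gives (Adm).

Let $H$ be open of index $n$, and let $K=\mathbb Q(\alpha)$ be the fixed field of $\chi^{-1}(H)$. Then $[K:\mathbb Q]=n$ and $H_K=H$. The polynomials
$$N_{K/\mathbb Q}(x_1-\alpha-k),\qquad k\in\mathbb Z,$$
are irreducible of degree $n$ and pairwise non-proportional. By Lemma 1 they give distinct positive primes $g_k$. By Lemma 2, $g_k(\tau)\in H$, so the pattern of $g_k+\mathbb Z$ is $H$-admissible. Since $R_\tau$ is tame, the $g_k$ occupy infinitely many galaxies. This gives (Rec). ∎

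## 4. Two extension lemmas

Let $E,G\subset\mathbb Q[\mathbf x]$ be finite, with all members of $G$ irreducible. Put
$$U_p(E,G)=\{z\in\mathbb Z_p^r:\ e(z)\in\mathbb Z_p\ (e\in E),\ \ g(z)\in\mathbb Z_p^\times\ (g\in G)\},$$
and $U(E,G)=\prod_pU_p(E,G)$. Each $U_p(E,G)$ is open and compact, so $U(E,G)$ is compact.

A nonzero polynomial over $\mathbb F_p$ of degree less than $p$ takes a nonzero value on $\mathbb F_p^r$. This gives the following criterion.

**(V)** *If all members of $E\cup G$ have $p$-integral coefficients, all members of $G$ are nonzero modulo $p$, and $p>\sum_{g\in G}\deg g$, then $U_p(E,G)\neq\varnothing$.*

For $P\in\mathbb Q[\mathbf x,T]$ we write $P(t)$ for $P(\mathbf x,t)$.

**Lemma 3 (shifting).** *Let $\sigma\in U(E,G)$. Let $\mathcal P\subset R_\sigma[T]\setminus\mathbb Q[T]$ be a finite set of polynomials irreducible in $\mathbb Q[\mathbf x,T]$. Suppose that for every $p$ there is $j_p\in\mathbb Z$ such that $p$ divides none of the $P(j_p)$ in $R_\sigma$. Then for infinitely many $j\in\mathbb Z$, all $P(j)$ are irreducible and*
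$$U\big(E,\;G\cup\{P(j):P\in\mathcal P\}\big)\ne\varnothing .$$

*Proof.* Write $P=\sum_\nu P_\nu(T)\mathbf x^\nu$. Since $P$ is irreducible and not in $\mathbb Q[T]$, the $P_\nu$ have no common factor. So $\sum_\nu A_{P,\nu}P_\nu=1$ for suitable $A_{P,\nu}\in\mathbb Q[T]$. Hence, for $p$ outside a finite set independent of $j$, every $P(j)$ is $p$-integral and nonzero modulo $p$. The degrees of the $P(j)$ are bounded. By (V), there is a finite set $S$ such that the required local set is nonempty for all $p\notin S$ and all $j\in\mathbb Z$.

Restrict $j$ to the arithmetic progression given by $j\equiv j_p\pmod p$ for $p\in S$. Since $P(\sigma_p,T)\in\mathbb Z_p[T]$, the point $\sigma_p$ then lies in the required local set for each $p\in S$. By (F1), infinitely many $j$ in this progression make all $P(j)$ irreducible. ∎

The second lemma is a converse to Lemma 2.

**Lemma 4 (scaling).** *Suppose $U(E,G)\ne\varnothing$. Let $f$ be positive, irreducible, and not proportional to any member of $G$. Let $D\subset\mathbb Z$ be finite with $0\in D$, and let $u\in H_f$ satisfy $u+D\subset\widehat{\mathbb Z}^\times$. Then there are arbitrarily small rational $c>0$ such that all members of $cf+D$ are irreducible and*
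$$U\big(E,\;G\cup(cf+D)\big)\neq\varnothing .$$

*Proof.* Put $\Gamma=\prod_{g\in G}g$. Choose a finite set $S$ of primes such that for every $p\notin S$:

- the members of $E\cup G\cup\{f\}$ are $p$-integral;
- the members of $G\cup\{f\}$ are nonconstant modulo $p$;
- $p>\deg\Gamma+|D|\deg f$.

*Normalizing $f$.* For $p\in S$, choose $\sigma_p$ in the nonempty open set $U_p(E,G)$ with $f(\sigma_p)\ne0$. For $p\notin S$, choose $\sigma_p\in U_p(E,G\cup\{f\})$, using (V). After multiplying $f$ by a positive rational number composed of primes in $S$, we may assume
$$w=f(\sigma)\in\widehat{\mathbb Z}^\times .$$
This preserves the three properties of $S$. By Lemma 2, $w\in H_f$, and therefore $wu^{-1}\in H_f$.

*Choosing an auxiliary prime.* Let $K$ and $\phi$ be as in (1). Let $f'=\partial f/\partial x_k$ be a nonzero partial derivative. Then $f\nmid\Gamma f'$. It follows that $\phi\nmid\Gamma f'$, since otherwise all conjugates of $\phi$ would divide $\Gamma f'$.

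There are infinitely many primes $q\notin S$ such that:

- (i) $q\equiv wu^{-1}\pmod p$ for every $p\in S$;
- (ii) some $z\in\mathbb F_q^r$ satisfies $f(z)=0$ and $\Gamma(z)f'(z)\ne0$;
- (iii) $f+qd$ is irreducible for every $d\in D$.

Indeed, by (F2) and (F3), the primes satisfying (i) and (ii) have a divergent reciprocal sum. By (F1), applied to $f+dT$ for $d\in D\setminus\{0\}$, those violating (iii) have a convergent reciprocal sum.

*Checking the local conditions.* Take $c=1/q$. The members of $f/q+D$ are irreducible by (iii). We find a point of $U_p(E,G\cup(f/q+D))$ for every $p$.

If $p\in S$, take $\sigma_p$. By (i), $f(\sigma_p)/q+d\equiv u_p+d\not\equiv0\pmod p$ for all $d\in D$.

If $p=q$, apply Hensel's lemma in the variable $x_k$ to lift $z$ to a point $\rho\in\mathbb Z_q^r$ with $f(\rho)=qu_q$. Then $f(\rho)/q+d=u_q+d$ is a unit for all $d\in D$. Moreover $\rho\in U_q(E,G)$, because $q\notin S$ and $\Gamma(z)\ne0$.

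For every other $p$, apply (V). ∎

## 5. The construction

### States

Let $I$ be a countable set of *slots*. Each slot $i$ carries a degree $n_i\ge1$ and a finite admissible set $D_i$.

A *state* consists of a finite set $J\subset I$ of *used* slots, positive polynomials $h_i$ of degree $n_i$ for $i\in J$, and a finite set $E\subset\mathbb Q[\mathbf x]$ containing these $h_i$. We require that:

- the $h_i$ are pairwise incongruent modulo $\mathbb Z$;
- all members of $G=\bigcup_{i\in J}(h_i+D_i)$ are irreducible;
- $U(E,G)\ne\varnothing$.

An *extension* is a state that enlarges $J$ and $E$ and keeps the existing $h_i$. We will use the following observation repeatedly.

**(∗)** *Let $\sigma\in U(E,G)$ and let $i$ be unused. Let $h\in R_\sigma$ be positive of degree $n_i$ and incongruent modulo $\mathbb Z$ to all $h_{i'}$, $i'\in J$. Then some extension has used slots $J\cup\{i\}$ and $h_i\in h+\mathbb Z$.*

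To see this, apply Lemma 3 to $E\cup\{h\}$, $G$ and $\mathcal P=\{h+T+d:d\in D_i\}$. Its hypothesis holds because $D_i$ is admissible. Put $h_i=h+j$ and add $h_i$ to $E$.

### Proof of sufficiency in Theorem A, and of Theorem B

Assume (Adm) and (Rec). Create exactly $m(n,[D])$ slots of degree $n$ and pattern $[D]$. We first note:

**(†)** *If $H$ is open of index $e$ dividing $n$, then infinitely many slots of degree $n$ are $H$-admissible.*

Indeed, choose a prime $\ell\equiv1\pmod{n/e}$ so large that $H$ contains the factor $\mathbb Z_\ell^\times$. The elements of $H$ whose $\ell$-component is an $(n/e)$-th power modulo $\ell$ form an open subgroup of index $n$ in $\widehat{\mathbb Z}^\times$. Apply (Rec) to this subgroup.

Consider the following requirements on a state.

- **(I)** For a slot $i$: the slot is used.
- **(II)** For a positive irreducible $f$: some member of $G$ is proportional to $f$.
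- **(III)** For a positive nonconstant $h\in\mathbb Q[\mathbf x]$: we have $h\in h_i+\mathbb Z$ for some $i\in J$.
- **(IV)** For a finite $\mathcal F\subset\mathbb Q[\mathbf x,T]$ and $a,b\in\mathbb Q[\mathbf x]$: some $t\in E$ satisfies $a<t<b$ and $F(t)\in G$ for all $F\in\mathcal F$.

There are countably many requirements, and each is preserved by extension. Enumerate them and start from the empty state. At step $k$, pass to an extension meeting the $k$-th requirement if one exists, and otherwise do nothing.

The sets $U(E,G)$ form a decreasing sequence of nonempty compact sets. Choose $\tau$ in their intersection and put $R=R_\tau$. To show that a requirement was met, it suffices to show that any state with $\tau\in U(E,G)$ has an extension meeting it. Fix such a state, and assume that it does not already meet the requirement in question.

**Every requirement (I) was met.** Apply (∗) with $h=kx_1^{n_i}$ for a large integer $k$.

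**Every requirement (II) was met.** By (†), there is an unused $H_f$-admissible slot $i$ with $n_i=\deg f$. So there are $d_0\in D_i$ and $u\in H_f$ with $u+(D_i-d_0)\subset\widehat{\mathbb Z}^\times$. Apply Lemma 4 with $D=D_i-d_0$. Take $c$ so small that the leading coefficient of $cf$ differs from those of all existing $h_{i'}$. Setting $h_i=cf-d_0$ and adding it to $E$ gives the extension.

**Every requirement (III) with $h\in R$ was met.** By (†) with $H=\widehat{\mathbb Z}^\times$, there is an unused slot of degree $\deg h$. Apply (∗) with $\sigma=\tau$.

By (II) and Lemma 1, $R$ is a UFD whose positive nonconstant primes are exactly the members of $\bigcup_{i\in I}(h_i+D_i)$. By (I) and (III), the map $i\mapsto h_i+\mathbb Z$ is a bijection from $I$ to the set of galaxies. The primes in $h_i+\mathbb Z$ are therefore exactly the members of $h_i+D_i$. So $R$ is tame with census $m$.

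**Every requirement (IV) satisfying the hypotheses of Theorem B was met.** The ring $\mathbb Q[\mathbf x,T]$ is the localization of the UFD $R[T]$ at the nonzero integers. Hence each $F\in\mathcal F$ is irreducible in $\mathbb Q[\mathbf x,T]$.

Split $\mathcal F$ into its classes modulo $\mathbb Z$, say $F_1+B_1,\dots,F_s+B_s$ with $F_k\in\mathcal F$ and $B_k\subset\mathbb Z$. Each $[B_k]$ is abundant. Let $\mathcal Q$ consist of the polynomials
$$F_k-F_l\quad(k\ne l),\qquad F_k-h_i\quad(i\in J).$$
They lie in $R[T]\setminus\mathbb Z$, so none is a rational constant.

For each integer $L\geq1$, choose an integer $c_L\equiv x_1(\tau)\pmod L$ and put
$$t_L=a+\frac{x_1-c_L}{L}\in R .$$
Since $x_1$ is the least nonconstant monomial, for large $L$ we have $a<t_L+j<b$ for all $j\in\mathbb Z$.

For a nonconstant $Q\in\mathbb Q[\mathbf x,T]$, at most one $L$ has $Q(t_L+T)\in\mathbb Q[T]$. Indeed, if $Q(t_L+T)=\psi(T)$, then $\psi$ is nonconstant, and for $L'\ne L$ the polynomial
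$$Q(t_{L'}+T)=\psi(T+t_{L'}-t_L)$$
involves $x_1$. So we can fix a large $L$ with $Q(t_L+T)\notin\mathbb Q[T]$ for all $Q\in\mathcal F\cup\mathcal Q$.

Apply Lemma 3 with $\sigma=\tau$ to $E\cup\{t_L\}$, $G$ and $\mathcal P=\{F(t_L+T):F\in\mathcal F\}$. These polynomials are irreducible because $T\mapsto t_L+T$ defines an automorphism. The local hypothesis follows from assumption 2, since $t_L+\mathbb Z$ covers $R/pR$.

Among the infinitely many resulting $j$, choose one such that $t=t_L+j$ makes $Q(t)$ nonconstant for all $Q\in\mathcal Q$. This excludes only finitely many $j$. The polynomials $F(t)$ are irreducible, and they are positive by assumption 1. The cosets $F_k(t)+\mathbb Z$ differ from each other and from the existing cosets $h_i+\mathbb Z$.

By abundance, choose distinct unused slots $i_k$ of degree $\deg F_k(t)$ and pattern $[B_k]$. Define $h_{i_k}$ by
$$h_{i_k}+D_{i_k}=F_k(t)+B_k,$$
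and add $t$ and the $h_{i_k}$ to $E$. The new set $U$ contains the nonempty set supplied by Lemma 3. This is an extension meeting (IV), which proves Theorem B.

**Continuum many rings.** In any state, $U_2(E,G)$ is open and nonempty. So it contains two points whose first coordinates lie in different classes $c,c'$ modulo some $2^k$. Adding either $(x_1-c)/2^k$ or $(x_1-c')/2^k$ to $E$ gives an extension. No ring $R_\tau$ contains both polynomials, since their difference lies in $\mathbb Q\setminus\mathbb Z$.

Insert such a binary choice before every step. This yields $2^{\aleph_0}$ distinct rings with all the properties above. An isomorphism between two of them extends to an automorphism of $\mathbb Q[\mathbf x]$, and there are only countably many of those. Hence there are $2^{\aleph_0}$ isomorphism classes. ∎

### Proof of Theorem C

Take $I=X$, with $n_\xi=\deg\xi$ and $[D_\xi]=\kappa(\xi)$. Allow only states in which $h_\xi\in\xi+\mathbb Q$ for every used $\xi$. We show that each requirement (I) or (II) not yet met can be met by an allowed extension.

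For (I), choose $\sigma\in U(E,G)$ and $h\in(\xi+\mathbb Q)\cap R_\sigma$, and apply (∗).

For (II), apply Lemma 4 with $D=\{-2,0\}$ and $u=1$. This is possible for every $f$, because $1\in H_f$ and $u+D=\{-1,1\}$. Take $c$ so small that $\xi=c(f-f(0))$ is unused and $\kappa(\xi)$ is $[\{0\}]$ or $[\{0,2\}]$. Choose $h_\xi$ so that $h_\xi+D_\xi$ is $\{cf\}$ or $\{cf-2,cf\}$ respectively, and add $h_\xi$ to $E$.

Meet all these requirements in turn and choose $\tau$ by compactness. By Lemma 1, $R_\tau$ is a UFD, and the primes in the galaxy of $\xi$ are exactly the members of $h_\xi+D_\xi$. ∎

## 6. Proofs of the corollaries

**Corollary D.** Let $H(N)=\{u\in\widehat{\mathbb Z}^\times:u\equiv1\pmod N\}$. We claim that an admissible pattern is $H(N)$-admissible exactly when it has a representative as in (b).

If $u+D\subset\widehat{\mathbb Z}^\times$ and $u+d_0\in H(N)$ with $d_0\in D$, then $D+1-d_0$ is such a representative. Conversely, given such a representative $D$, take $u_p=0$ for $p\mid N$ and choose the other $u_p$ by admissibility. Then $u+D\subset\widehat{\mathbb Z}^\times$ and $u+1\in H(N)$. This proves the claim.

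A ring as in (a) is tame, so (Rec) gives (b). Conversely, every open subgroup contains some $H(N)$. So under (b), the function equal to $\infty$ on $\mathcal D$ and to $0$ elsewhere, in every degree, satisfies (Adm) and (Rec). Theorem A gives (a).

If $\mathcal D$ is finite, its patterns have only finitely many representatives containing $1$. Under (b), one of these works for $N=k!$ for infinitely many $k$, so it is $\{1\}$ or $\{-1,1\}$. Conversely, both of these sets work for every $N$. ∎

For example, fix $l\ge3$. The progressions $\{1+i\,k!:0\le i<l\}$, $k\ge l$, are admissible and satisfy (b). So there is a PID $R_\tau$ in which the primes of every galaxy form an arithmetic progression of length exactly $l$. By the finite case of Corollary D, the common differences are unbounded in every such ring.

**Corollary E.** For (c), apply Theorem B with $m=\infty$ on all admissible patterns. Polynomials with positive leading coefficient are positive at all sufficiently large $t\in R$, so for them the solutions $t$ are cofinal.

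For (a) and (b), let $m=\infty$ on $[\{0\}]$ or on $[\{0,2\}]$ respectively, and $m=0$ elsewhere. Both functions satisfy (Adm) and (Rec). Take a ring from Theorem B, and let $h$ be positive, nonconstant and even.

In case (a), use $\mathcal F=\{T,\,h-T\}$ on the interval $(0,h)$. The product is odd at $T=1$, and it has at most two roots modulo any odd prime.

In case (b), choose $\varepsilon,\varepsilon'\in\{\pm1\}$ with $h\equiv-\varepsilon-\varepsilon'\pmod3$. Use
$$\mathcal F=\{T,\ \ T+2\varepsilon,\ \ h-T,\ \ h-T+2\varepsilon'\}$$
on the interval $(2,h-2)$. The product is odd at $T=1$ and nonzero modulo $3$ at $T=-\varepsilon$. It has at most four roots modulo any $p\ge5$.

In both cases Theorem B gives $h=t+(h-t)$ with $t$ and $h-t$ positive primes. ∎
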